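# The jet algebroid of a local Lie algebra, from the product rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grabowski and Marmo proved that alternating first-order operators on a line bundle $L$ lift to linear multivector fields on $(J^1L)^*$, and that this lift preserves brackets. Consequently, a local Lie algebra structure on $L$ makes $J^1L$ a Lie algebroid. We give a short, self-contained proof of both statements. The lift is constructed by one application of the product rule, and every bracket identity follows from its uniqueness.

## 1. The theorem

Let $L\to M$ be a smooth real line bundle, not necessarily trivial, and put $E=(J^1L)^*$. Sections $\mu$ of $J^1L$ correspond bijectively to fibrewise linear functions $\iota_\mu$ on $E$. For $s\in\Gamma(L)$ write
$$\widehat s=\iota_{j^1s}.$$
Functions on $M$ are also regarded as functions on $E$.

An $\mathbb R$-multilinear map $A:\Gamma(L)^k\to\Gamma(L)$, with $k\ge0$, is *of first order* if it is given by a bundle map $(J^1L)^{\otimes k}\to L$. In other words, it is a differential operator of order at most one in each argument.

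For a contravariant $k$-tensor field $T$ on $E$, abbreviate $T(dF_1,\dots,dF_k)$ to $T(F_1,\dots,F_k)$. Call $T$ *linear* ("homogeneous" in [GM]) if this function is fibrewise linear whenever all the $F_m$ are. Say that $T$ *lifts* $A$ if
$$T(\widehat s_1,\dots,\widehat s_k)=\widehat{A(s_1,\dots,s_k)}\qquad\text{for all }s_1,\dots,s_k\in\Gamma(L).\tag{1}$$

Let $A$ and $B$ be alternating operations on a vector space, with $a+1$ and $b+1$ arguments. Their Nijenhuis–Richardson bracket, with the signs of [GM], is
$$[A,B]=(-1)^{ab}A\circ B-B\circ A,\tag{2}$$
$$(A\circ B)(u_0,\dots,u_{a+b})=\sum_\sigma \operatorname{sgn}(\sigma)\,A\big(B(u_{\sigma(0)},\dots,u_{\sigma(b)}),u_{\sigma(b+1)},\dots,u_{\sigma(a+b)}\big).$$
Here $\sigma$ runs over the $(b+1,a)$-shuffles, and $A\circ B=0$ if $a=-1$. For bilinear $A$, the equation $[A,A]=0$ is the Jacobi identity.

The same formula (2), applied to multivector fields acting on functions, defines their Schouten bracket, which is again a multivector field. This is the textbook definition, up to sign convention [LPV, §3.3]; see also Remark 3.

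**Theorem** ([GM, Theorem 15 and Corollary 2]).

**(a)** Every first-order operator $A$ has a unique lift $A^c$. The lift is linear, and it is a multivector field if $A$ is alternating.

**(b)** If $A$ and $B$ are alternating and of first order, then so is $[A,B]$, and
$$[A,B]^c=[A^c,B^c].$$

**(c)** Let $\{\cdot,\cdot\}$ be a first-order Lie bracket on $\Gamma(L)$, with lift $\Pi$. Then
$$\iota_{[\mu,\nu]}=\Pi(\iota_\mu,\iota_\nu)$$
defines a Lie algebroid structure on $J^1L$. Its bracket and its anchor $\rho$ are characterized by
$$[j^1s,j^1s']=j^1\{s,s'\},\qquad \{s,hs'\}=h\{s,s'\}+\rho(j^1s)(h)\,s'\tag{3}$$
for $s,s'\in\Gamma(L)$ and $h\in C^\infty(M)$.

These constructions commute with isomorphisms of line bundles and with restriction to open sets.

The brackets in (c) are exactly the local Lie algebra structures on $L$. Indeed, Kirillov [K] showed that a continuous Lie bracket on $\Gamma(L)$ with $\operatorname{supp}\{s,s'\}\subset\operatorname{supp}s\cap\operatorname{supp}s'$ is of first order. As in [GM, Corollary 2], we take first order as the hypothesis, so Kirillov's result plays no part in the proof.

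## 2. Earlier proofs, and what is new

The algebroid in (c) is due to Kerbrat and Souici-Benhammadi [KS] for trivial $L$. Crainic and Salazar [CS] credit the general case to Dazord [D]. I know of three kinds of proof.

**Through Jacobi algebroids.** Grabowski and Marmo [GM] prove the whole theorem. They start from the complete-lift theorem for general Lie algebroids and deform that lift by a cocycle to a "Jacobi lift". They convert this to a "Poisson lift", compute the brackets it induces, and glue. This uses their Theorems 7, 10, 11, 12 and 14.

**By constructing the bracket on $\Gamma(J^1L)$.** The simplest direct proof of (c) that I know is [CS, Proposition 3.4]; see also [CSS]. It has five steps:

1. Construct the anchor from two successive symbols.
2. Show that the bracket is well defined and satisfies the Leibniz rule, using the Spencer decomposition.
3. Show that $\rho[\mu,\nu]-[\rho\mu,\rho\nu]$ is tensorial and vanishes on jets of sections.
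4. Deduce by a computation that the Jacobiator is tensorial.
5. Evaluate the Jacobiator on jets of sections.

The bracket can also be written using the Cartan calculus of the gauge algebroid of $L$ [CL, LOTV]. These treatments concern the binary statement (c), and do not give (a) and (b) in all degrees.

**By Poissonization.** First-order operators correspond to homogeneous multivector fields on $P=L^*\setminus0$, and $J^1L=T^*P/\mathbb R^\times$; see [V, GIMPU, BGG]. This reduces the theorem to its analogue for multivector fields and cotangent bundles, which needs its own proof. In [CM, §4.3], for example, that analogue is proved by verifying an explicit Lie-derivative formula and then comparing graded derivations.

**What is new.** The contribution of this note is the proof. Its point is identity (5) below: after the right side of (1) is expanded by the product rule, each factor involving $s_m$ is a fixed vector field applied to $\widehat s_m$. The expansion therefore already is the required tensor. To my knowledge, the theorem has not been proved this way before.

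This one calculation treats all degrees at once. The proof uses no Cartan calculus, Spencer decomposition, auxiliary algebroid, Poissonization or earlier lifting theorem. Compared with [CS], the bracket is well defined and obeys the Leibniz rule because it comes from a tensor, and steps 3 and 4 are replaced by the fact that the Jacobiator of a bivector field is a trivector field. The proof also gives a converse: *a multilinear operator has a lift only if it is of first order.*

Several ingredients are borrowed. Equation (1), and the idea that it determines the lift by density, come from [GM]. Formula (6) is modelled on the classical tangent lift of tensors [YK]. The passage from a linear Poisson tensor to a Lie algebroid is standard [C], and is proved below in the case needed. Lifts of non-alternating bidifferential operators on the trivial bundle appear in [GU].

## 3. Proof

Choose coordinates $x^1,\dots,x^n$ on an open set $U\subset M$ and a trivialization of $L|_U$. Sections become functions $f$. Put $\partial_i=\partial/\partial x^i$ and $\partial_0f=f$. The indices $i,j$ run from $1$ to $n$, Greek indices run from $0$ to $n$, and repeated upper and lower indices are summed.

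The components of $j^1f$ are the $\partial_\alpha f$. In the dual coordinates $(x,t,v^1,\dots,v^n)$ on $E|_U$,
$$\widehat f=tf+Df,\qquad\text{where } D=v^j\partial_j.\tag{4}$$

### Step 1. Uniqueness

*A contravariant tensor field on an open subset of $E$ is determined by its values on the functions $\widehat s$, $s\in\Gamma(L)$.*

A tangent vector $\xi=y^i\partial_{x^i}+z\,\partial_t+w^i\partial_{v^i}$ at $(x,t,v)$ satisfies
$$\xi\widehat f=y^iv^j\,\partial_i\partial_jf+(ty^i+w^i)\,\partial_if+zf.$$
Suppose that this vanishes for all sections. Every 2-jet at $x$ is the jet of a global section, so
$$y^iv^j+y^jv^i=0,\qquad ty+w=0,\qquad z=0.$$
If some $v^j\neq0$, the first equation gives $y^j=0$ on taking $i=j$, and then $y=0$. Hence $\xi=0$.

Thus the differentials $d\widehat s$ span the cotangent space on the dense set $v\ne0$. (If $n=0$, they span everywhere.) The claim follows by continuity.

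### Step 2. Existence

Define vector fields on $E|_U$ by
$$V_0=\partial_t,\qquad V_i=\partial_{v^i},\qquad W_0=v^j\partial_{v^j},\qquad W_i=\partial_{x^i}-t\,\partial_{v^i}.$$
Differentiating (4) gives
$$\boxed{\;V_\alpha\widehat f=\partial_\alpha f,\qquad W_\alpha\widehat f=D(\partial_\alpha f).\;}\tag{5}$$

Over $U$, a first-order operator $A$ is a sum of monomials $c\,\partial_{\alpha_1}f_1\cdots\partial_{\alpha_k}f_k$ with $c\in C^\infty(U)$. By the product rule, applying $t+D$ to such a monomial gives
$$\widehat c\,\prod_{m}\partial_{\alpha_m}f_m\;+\;c\sum_{m}D(\partial_{\alpha_m}f_m)\prod_{l\ne m}\partial_{\alpha_l}f_l.$$
By (5), this is the value on $(\widehat f_1,\dots,\widehat f_k)$ of the smooth tensor field
$$\widehat c\;V_{\alpha_1}\otimes\cdots\otimes V_{\alpha_k}\;+\;c\sum_{m=1}^kV_{\alpha_1}\otimes\cdots\otimes W_{\alpha_m}\otimes\cdots\otimes V_{\alpha_k}.\tag{6}$$
Summing over the monomials gives a tensor field that satisfies (1) on $E|_U$. By Step 1, these local tensors agree on overlaps and define the unique global lift $A^c$.

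Each $V_\alpha$ takes linear functions to functions of $x$ alone. Each $W_\alpha$ takes linear functions to linear functions, and $\widehat c$ is linear. So (6) is linear.

If $A$ is alternating, then exchanging two slots of $A^c$ gives a lift of $-A$. This equals $-A^c$ by uniqueness, which proves (a).

### Step 3. Brackets

Using (1) twice,
$$A^c\big(B^c(\widehat s_0,\dots,\widehat s_b),\widehat s_{b+1},\dots,\widehat s_{a+b}\big)=\Big(A\big(B(s_0,\dots,s_b),s_{b+1},\dots,s_{a+b}\big)\Big)^{\wedge}.$$
The same holds with $A$ and $B$ exchanged. Taking the signed sum (2), we see that $[A^c,B^c]$ lifts $[A,B]$.

Any operator that has a lift is of first order. To see this, evaluate (1) at $p=(x,1,0)$, where
$$\widehat f(p)=f(x),\qquad d\widehat f(p)=f(x)\,dt+\partial_if(x)\,(dx^i+dv^i).$$
This expresses the value of the operator at $x$ as a multilinear function of the 1-jets of its arguments, depending smoothly on $x$.

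So $[A,B]$ is of first order, and $[A,B]^c=[A^c,B^c]$ by uniqueness. This proves (b).

### Step 4. The algebroid

Since $\Pi$ is a linear bivector field, $\iota_{[\mu,\nu]}=\Pi(\iota_\mu,\iota_\nu)$ defines an alternating bracket on $\Gamma(J^1L)$. By (b) we have $[\Pi,\Pi]=0$, so this bracket satisfies the Jacobi identity.

Locally, write $\{f,g\}=c^{\alpha\beta}\,\partial_\alpha f\,\partial_\beta g$ and $\iota_\mu=t\mu_0+v^i\mu_i$. For $h\in C^\infty(M)$ we have $V_\beta h=W_0h=0$ and $W_ih=\partial_ih$. Hence (6) gives
$$\Pi(\iota_\mu,h)=c^{\alpha i}\mu_\alpha\,\partial_ih.\tag{7}$$
So $\rho(\mu)(h):=\Pi(\iota_\mu,h)$ defines a bundle map $\rho:J^1L\to TM$. Since $\Pi(\iota_\mu,\cdot)$ is a derivation and $\iota_{h\nu}=h\,\iota_\nu$,
$$[\mu,h\nu]=h[\mu,\nu]+\rho(\mu)(h)\,\nu.$$
Thus $J^1L$ is a Lie algebroid.

The first equation in (3) is (1), and the second is (7) with $\mu_\alpha=\partial_\alpha f$. These equations determine the anchor and the bracket, because the sections $j^1s$ span every fibre of $J^1L$. This proves (c).

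Finally, (1) is preserved by isomorphisms of line bundles and by restriction to open sets. By uniqueness, so are the lift and the algebroid. $\qquad\blacksquare$

## 4. Remarks

**1. Agreement with the known formula.** Let $L$ be trivial and
$$\{f,g\}=\Lambda^{ij}\partial_if\,\partial_jg+f\,\Gamma(g)-g\,\Gamma(f).$$
The classical vertical and tangent lifts to $TM$ are
$$\Gamma^{\mathrm v}=\Gamma^iV_i,\qquad \Gamma^{\mathrm T}=\Gamma^i\partial_{x^i}+(D\Gamma^i)V_i,\qquad \Lambda^{\mathrm v}=\Lambda^{ij}V_i\otimes V_j,$$
$$\Lambda^{\mathrm T}=(D\Lambda^{ij})\,V_i\otimes V_j+\Lambda^{ij}\big(\partial_{x^i}\otimes V_j+V_i\otimes\partial_{x^j}\big).$$
Substitute $c^{ij}=\Lambda^{ij}$ and $c^{0i}=-c^{i0}=\Gamma^i$ in (6). With $X\wedge Y=X\otimes Y-Y\otimes X$, this gives
$$\Pi=\Lambda^{\mathrm T}-t\Lambda^{\mathrm v}+\partial_t\wedge\Gamma^{\mathrm T}+W_0\wedge\Gamma^{\mathrm v}.$$
Since $W_0$ is the Liouville field of $TM$, this is the Poisson lift of [GM, Theorem 13].

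**2. The converse of (c).** By (1), the map $A\mapsto A^c$ is injective. So, by (b), an alternating first-order bilinear operator is a Lie bracket if and only if its lift is a Poisson tensor.

**3. The Schouten bracket.** The only property used is that (2) takes multivector fields $P,Q$ to a multivector field. For completeness, here is the usual check.

The operation $[P,Q]$ is alternating, so it suffices to show that it is a derivation in its first argument. If $P$ or $Q$ is a function, this is immediate. Otherwise, write $P_F=P(F,\cdot,\dots,\cdot)$, and let $\wedge$ denote the shuffle product. On a product $FG$ in the first argument, $P\circ Q$ fails the Leibniz rule by
$$Q_F\wedge P_G+Q_G\wedge P_F.$$
The failure of $Q\circ P$ is the same expression with $P$ and $Q$ exchanged, which is $(-1)^{ab}$ times it. The two failures cancel in (2).

## References

[BGG] A. J. Bruce, K. Grabowska, J. Grabowski, *Remarks on contact and Jacobi geometry*, SIGMA 13 (2017), 059; arXiv:1507.05405.

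[C] T. Courant, *Dirac manifolds*, Trans. Amer. Math. Soc. 319 (1990).

[CL] Z. Chen, Z.-J. Liu, *Omni-Lie algebroids*, arXiv:0710.1923.

[CM] M. Crainic, I. Moerdijk, *Deformations of Lie brackets: cohomological aspects*, arXiv:math/0403434.

[CS] M. Crainic, M. A. Salazar, *Jacobi structures and Spencer operators*, arXiv:1309.6156.

[CSS] M. Crainic, M. A. Salazar, I. Struchiner, *Multiplicative forms and Spencer operators*, arXiv:1210.2277.

[D] P. Dazord, *Sur l'intégration des algèbres de Lie locales et la préquantification*, Bull. Sci. Math. 121 (1997).

[GIMPU] J. Grabowski, D. Iglesias, J. C. Marrero, E. Padrón, P. Urbański, *Poisson–Jacobi reduction of homogeneous tensors*, arXiv:math/0310246.

[GM] J. Grabowski, G. Marmo, *Jacobi structures revisited*, J. Phys. A 34 (2001); arXiv:math/0111148.

[GU] J. Grabowski, P. Urbański, *On characterization of Poisson and Jacobi structures*, arXiv:math/0210361.

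[K] A. A. Kirillov, *Local Lie algebras*, Russian Math. Surveys 31 (1976).

[KS] Y. Kerbrat, Z. Souici-Benhammadi, *Variétés de Jacobi et groupoïdes de contact*, C. R. Acad. Sci. Paris Sér. I 317 (1993).

[LOTV] H. V. Lê, Y.-G. Oh, A. G. Tortorella, L. Vitagliano, *Deformations of coisotropic submanifolds in Jacobi manifolds*, arXiv:1410.8446.

[LPV] C. Laurent-Gengoux, A. Pichereau, P. Vanhaecke, *Poisson Structures*, Springer, 2013.

[V] I. Vaisman, *The BV-algebra of a Jacobi manifold*, Ann. Polon. Math. 73 (2000).

[YK] K. Yano, S. Kobayashi, *Prolongations of tensor fields and connections to tangent bundles I*, J. Math. Soc. Japan 18 (1966).

Theorem and section numbers refer to the arXiv versions where these are listed.
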